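\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\tS}{\tilde S}
\newcommand{\tR}{\tilde R}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rational multisections of conic bundles]{Rational Multisections of Conic Bundles over the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\PP^2$ be a standard conic bundle whose discriminant is a very general curve of degree $d$. The threefold $X$ is rationally connected. Iskovskikh conjectured that for large $d$ it is not unirational, or equivalently, that no dominant map $\PP^2\dra\PP^2$ lifts to $X$. We prove this for two classes of maps, with no bound on their degree or their ramification. For $d\geq665$, no net of plane curves with smooth general member defines such a map. Neither does a net whose base points are of generic type and of multiplicity less than $d/422$. For fiber products of $k$ conic bundles, we exclude arbitrary base points of multiplicity less than $2^k$. We also find the order of growth in $d$ of the least ramification of a ruled multisection. The full conjecture is not settled.
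\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and background}

Let $\De\subset\PP^2$ be a smooth complex curve of degree $d$, and let $\pi:X\to\PP^2$ be a standard conic bundle with discriminant $\De$. Thus $X$ is a smooth projective threefold of Picard number two, and the fibers of $\pi$ over $\De$ are pairs of lines. These lines form a connected \'etale double cover $\De_\eta\to\De$, given by a line bundle $\eta\in\Pic(\De)$ of order two. Every such $\eta$ occurs \cite{AM}, \cite[Prop.~3.10]{Pr}. A \emph{multisection} of $X$ is a finite morphism $\phi:S\to\PP^2$, with $S$ a normal irreducible surface, that lifts to a rational map $S\dra X$. We are interested in the multisections for which $S$ is rational.

The threefold $X$ is always rationally connected. By a criterion of Enriques, it is unirational exactly when it has a rational multisection. This is the case if $d\leq8$ \cite{KM}. Iskovskikh conjectured that there is no rational multisection if $d$ is large and $\De$ is very general; see \cite{DJR} for the criterion and the history. The conjecture would give the first rationally connected complex variety that is not unirational. (The preprint \cite{Ma} claims that no such variety exists. We make no use of it.)

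\medskip

The problem belongs to the study of rational families of rational curves. Castravet \cite{Ca} asks how far the space of rational curves on a rationally connected variety is from being rationally connected. On the moduli space of rank two bundles with fixed odd determinant on a curve, she finds components that are fibered over the Jacobian, with rationally connected fibers. Iskovskikh's conjecture predicts the opposite extreme: no rational curve, in any space of rational curves on $X$, should sweep out a surface that dominates $\PP^2$.

The known obstructions apply to surfaces whose complexity is bounded in some way. Koll\'ar \cite{Ko} excludes double sections with a branch curve of low degree. Diller, Ji and Riedl \cite{DJR} exclude rational multisections of degree two, for $d\geq18$. Pukhlikov \cite{Pu} excludes certain rational double covers of Fano varieties. For very general Fano hypersurfaces of small index, Beheshti and Riedl \cite{BR}, following \cite{BS}, exclude surfaces for which the ratio $K\cdot H/H^2$ is bounded, where $H$ is the hyperplane class. This ratio is unbounded on rational surfaces, even for maps with only simple base points (see Section~\ref{example}). Our aim is to treat maps of any degree for which it is arbitrarily large.

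\medskip

A rational multisection is given by a dominant map $\Phi:\PP^2\dra\PP^2$, that is, by a net of plane curves without fixed components. Let $e$ be the degree of these curves. Let $g$ be the geometric genus of the general one, and let $m\geq1$ be the largest multiplicity of a point on it. We call a base point \emph{nodal} if a single blow-up resolves it, and $\Phi$ immerses the exceptional curve, birationally, onto a plane curve with at most nodes. This is the generic behavior: three power series of order $\mu$ with general leading forms define a nodal base point of multiplicity $\mu$. Our main result is the following.

\begin{thm}\label{main}
Let $\De$ be very general of degree $d\geq100$. Let $X_1,\dots,X_k$, with $k\geq1$, be standard conic bundles with discriminant $\De$, whose classes $\eta_1,\dots,\eta_k$ are linearly independent in $\Pic(\De)[2]$. Assume that the dominant map $\Phi:\PP^2\dra\PP^2$ lifts to every $X_i$.
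\begin{itemize}
\item[i)] For arbitrary base points, we have
\[
2g-2\leq\Big(\frac1{2^k}+\frac{251}d\Big)e^2,\qquad \frac1m\leq\frac1{2^k}+\frac{332}d.
\]
\item[ii)] If all base points are nodal, we have
\[
2g-2\leq\frac{341}d\,e^2,\qquad m\geq\frac d{422}.
\]
\end{itemize}
\end{thm}

The main component of $X_1\times_{\PP^2}\dots\times_{\PP^2}X_k$ is rationally connected, of dimension $k+2$. Restricting a parametrization to a general plane, we obtain:

\begin{cor}\label{param}
Let $\Psi$ be a dominant rational map from a projective space to this variety. Let $Y$ be the hypersurface that corresponds under $\Psi$ to a general line of $\PP^2$.
\begin{itemize}
\item[i)] If $k=1$ and $d\geq665$, then $Y$ is singular in codimension one.
\item[ii)] If $d\geq332\cdot4^k$, then $Y$ has multiplicity at least $2^k$ along a subvariety of codimension one in $Y$.
\end{itemize}
\end{cor}

To prove the theorem, we study the curve $\phi^{-1}(\De)$. Let $n$ be the degree of $\phi$, and let $b$ be the degree of its branch divisor, counted with multiplicities. Over a general curve of degree $d$, the cover has total ramification $db$. Over $\De$, after normalization, it may have less, and we call the difference the \emph{defect}. The Hodge index theorem on the Galois closure bounds the defect of a multisection from below by $d^2n/8$, apart from one exceptional case. If $\De$ is very general and $S$ is rational, an Euler characteristic computation bounds it from above by $30b$. Comparing the two bounds gives a result of independent interest.

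\begin{thm}\label{ramification}
Let $\De$ be very general of degree $d\geq31$. Let $S$ be a multisection of $X$ whose resolution has $p_g=0$, for example a rational or a ruled one. Then
\[
b\geq\frac{d^2}{240}\,n.
\]
The order of growth is optimal: $X$ has a ruled multisection with $b\leq\frac{d(d-1)}2\,n$.
\end{thm}

The upper bound also says that $\phi^{-1}(\De)$ has almost the largest possible geometric genus. We place each of its components on an auxiliary surface of small degree in $\PP^2\times\De$, where large genus forces large self-intersection. The covers $\De_{\eta_i}$ stay connected over this surface, but they split over the curve. A second application of the Hodge index theorem then gives Theorem~\ref{main}.

We fall short of the conjecture. For a single conic bundle, Theorem~\ref{main} does not exclude nets with non-nodal multiple base points, or with base points of multiplicity at least $d/422$.

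\medskip

The generality of $\De$ enters only through a theorem of Chen \cite[Thm.~1.7]{Ch}: if $\De$ is very general and $f:C\to\PP^2$ is the normalization of an irreducible curve other than $\De$, then
\begin{equation}\label{chen}
2g(C)-2+\#f^{-1}(\De)\geq(d-4)\deg f^*O(1).
\end{equation}
By Riemann--Hurwitz, the same holds for any non-constant map $f$ from a smooth projective curve whose image is not $\De$. The idea of applying \eqref{chen} to the branch curve of a multisection is taken from \cite{DJR}. The Hodge index theorem was applied to fiber products of covers of the plane by Kulikov \cite{Ku}. Our use of auxiliary surfaces follows Halphen's method for space curves, and part ii) of Theorem~\ref{main} uses the idea behind Nori's weak Lefschetz theorem \cite{No}.

\medskip

Section~\ref{covers} introduces the defect. Sections~\ref{lower} and~\ref{upper} contain the two bounds for it. In Section~\ref{pencils} we study pencils of small degree on $\De_\eta$, and in Section~\ref{nets} we prove Theorem~\ref{main}. Section~\ref{families} gives an application to families of rational curves on $X$, and Section~\ref{example} contains examples.

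We work over $\CC$. For a reduced curve $C$, we write $C^\nu$ for its normalization and $\delta(C)$ for the length of $O_{C^\nu}/O_C$. The topological Euler characteristic is denoted by $\chi$. On normal surfaces we use Mumford's intersection numbers \cite{Mu}, \cite{Sa}. They satisfy the Hodge index theorem. For curves without common components, they are sums of positive local numbers $(C\cdot C')_p$, which are defined for analytic branches. Pull-back by a finite map of germs multiplies the local numbers by the degree of the map.

\section{Covers of the plane and their defect}\label{covers}

Let $\phi:S\to\PP^2$ be a finite morphism of degree $n$ from a normal irreducible surface. Let $H=\phi^*O(1)$, let $R\sim K_S+3H$ be the ramification divisor, and let $b=R\cdot H$. Write
\[
\phi^*\De=A+N,
\]
where $A$ is the sum of the components of multiplicity one. Let $a$ be the degree of $A$ over $\De$. Let $R'=R-(N-N_{\mathrm{red}})$ be the part of $R$ that does not lie over $\De$, and let $b'=R'\cdot H$. Since $N-N_{\mathrm{red}}\geq\frac12N$, we have
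\begin{equation}\label{bb'}
b-b'\geq\tfrac12d(n-a).
\end{equation}

Denote by $\ram(A)$ and $\ram(N)$ the total ramification of $A^\nu\to\De$ and of $N_{\mathrm{red}}^\nu\to\De$. The \emph{defect} of $\phi$ is
\[
\df(\phi)=db-\ram(A).
\]

Let $h:\tS\to S$ be the minimal resolution. As $K_{\tS}$ is nef on the exceptional curves, we have
\begin{equation}\label{minres}
K_{\tS}=h^*K_S-Z,
\end{equation}
where $Z$ is an effective exceptional $\QQ$-divisor.

\subsection{The singularities of $\phi^{-1}(\De)$}

\begin{lemma}\label{delta}
The strict transform $\tilde A\subset\tS$ of $A$ satisfies $2\delta(\tilde A)\leq\df(\phi)$.
\end{lemma}

\begin{proof}
We have $\tilde A^2\leq A^2$ and, by \eqref{minres}, $K_{\tS}\cdot\tilde A\leq K_S\cdot A$. Moreover,
\[
K_S+A\sim R'-N_{\mathrm{red}}+(d-3)H.
\]
By adjunction,
\[
\deg K_{A^\nu}+2\delta(\tilde A)\leq(K_S+A)\cdot A\leq db'+d(d-3)a.
\]
On the other hand, $\deg K_{A^\nu}=d(d-3)a+\ram(A)$.
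\end{proof}

We also need local estimates. Let $(x,y):(S,p)\to(\CC^2,0)$ be a finite map from a normal surface germ. Write $\dv(y)=\sum_{i=1}^r\nu_iC_i$, where the $C_i$ are the analytic branches. Let $f_i$ be the order of $x$ on $C_i^\nu$, so that the degree of the map is $n_p=\sum\nu_if_i$. As above, let $R'$ be the part of the ramification divisor that contains no $C_i$. Put
\[
\rho_p=(R'\cdot\dv(y))_p.
\]

\begin{lemma}\label{local}
We have:
\begin{itemize}
\item[i)] $(R'\cdot C_i)_p\geq f_i-1+\sum_{j\neq i}(C_i\cdot C_j)_p$ for every $i$;
\item[ii)] $\rho_p\geq\sum f_i+r-2$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\omega=dx\wedge dy/y$ has divisor $R'-\sum C_j$. Its residue on $C_i^\nu$ is $\pm\nu_i\,dx$, which vanishes to order $f_i-1$. Computing this order by adjunction on $\tS$ gives
\[
f_i-1=(\dv(h^*\omega)+\tilde C_i)\cdot\tilde C_i-2\delta(\tilde C_i).
\]
By \eqref{minres}, the divisor $\dv(h^*\omega)+\tilde C_i$ equals $h^*(R'-\sum_{j\neq i}C_j)$ minus an effective exceptional divisor. This proves i).

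For ii), consider the Milnor fiber $\{y=t\}$. The function $x$ makes it a branched cover of a disc, with total ramification $\rho_p$. The complement of $\{y=0\}$ in the germ is connected, so the monodromy in $t$ permutes the components of the Milnor fiber transitively. Hence any component $F$ has, for each $i$, a boundary circle that covers the boundary of $C_i$. Thus $F$ has degree at least $\sum f_i$ over the disc, and $\chi(F)\leq2-r$. Now apply Riemann--Hurwitz to $F$.
\end{proof}

\subsection{The case of a multisection}

\begin{lemma}\label{lift}
If $S$ is a multisection of $X$, then $A^\nu\to\De$ lifts to a morphism $\lambda:A^\nu\to\De_\eta$.
\end{lemma}

\begin{proof}
This is well known (see \cite{Ko}, \cite{DJR}). The map $S\dra X$ is defined at the generic point of each component of $A$. It cannot send this point into the singular locus of $\pi^{-1}(\De)$, since the component has multiplicity one in $\phi^*\De$. Therefore it selects one of the two lines in the fiber.
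\end{proof}

Fix such a lift. Let $p\in\phi^{-1}(\De)$, and label the two sheets of $\De_\eta$ near $\phi(p)$ by $+$ and $-$. Then $\lambda$ splits the germ of $A$ at $p$ as $A_++A_-$. Define
\[
\tau_p=4(A_+\cdot A_-)_p+(A\cdot N)_p,\qquad\tau=\sum_p\tau_p.
\]

\begin{cor}\label{tau}
We have $\tau\leq2(db'-\ram(A))$.
\end{cor}

\begin{proof}
Choose local coordinates in which $\De=\{y=0\}$. Multiply the inequality of Lemma~\ref{local} i) by $\nu_i$ and sum over $i$. This gives
\[
\rho_p\geq\sum_{\nu_i=1}(f_i-1)+2(A_+\cdot A_-)_p+(A\cdot N)_p.
\]
Now sum over $p$, using $\sum\rho_p=db'$.
\end{proof}

\section{The lower bound for the defect}\label{lower}

In this section $\De$ is any smooth curve.

\begin{thm}\label{lowerbound}
Let $\phi:S\to\PP^2$ be a multisection of $X$. Then at least one of the following holds:
\begin{itemize}
\item[i)] $\df(\phi)\geq d^2n/8$;
\item[ii)] $\phi$ factors through a normal double plane, on which the pull-back of $\De$ is reduced and has normalization $\De_\eta$.
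\end{itemize}
\end{thm}

\begin{proof}
Assume that ii) fails. We will show that
\begin{equation}\label{goal}
\tau\geq\tfrac14d^2a.
\end{equation}
This suffices, since Corollary~\ref{tau} and \eqref{bb'} then give
\[
\df(\phi)\geq\tfrac12d^2(n-a)+\tfrac18d^2a\geq\tfrac18d^2n.
\]
We may assume $a>0$.

Let $\psi:T\to\PP^2$ be the Galois closure of $\phi$, with $T$ normal, and let $G$ be its group. Let $\Omega$ be the set of the $n$ morphisms $T\to S$ over $\PP^2$. The group $G$ acts transitively on $\Omega$ and on the components $C$ of $\psi^{-1}(\De)$. Write $[C]$ for $C$ taken with its multiplicity in $\psi^*\De$, and similarly for analytic branches.

For each $C$, choose one of the two lifts $\lambda_C:C^\nu\to\De_\eta$. Define $\eps_C\in\RR^\Omega$ by
\[
\eps_C(\sigma)=\begin{cases}
0&\text{if }\sigma(C)\subset N,\\
1&\text{if }\sigma(C)\subset A\text{ and }\lambda\circ\sigma=\lambda_C,\\
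-1&\text{otherwise.}
\end{cases}
\]
Then $\|\eps_C\|^2=a$. The symmetric matrix $w_C=\eps_C\otimes\eps_C$ does not depend on the choice of $\lambda_C$. Let $M$ be the average of the $w_C$. It is positive semidefinite, has trace $a$, and commutes with $G$.

\medskip

We claim that $M$ has no simple non-zero eigenvalue. Suppose that $v$ is an eigenvector for such an eigenvalue. Then $G$ acts on $v$ through a character $\theta:G\to\{\pm1\}$, and $\langle\eps_C,v\rangle\neq0$ for some $C$. An element of the stabilizer $G_C$ multiplies $\eps_C$ by $+1$ or $-1$, according to whether or not it preserves $\lambda_C$. Hence $\theta|_{G_C}$ is the character that defines the subfield $\CC(\De_\eta)\subset\CC(C)$. In particular, it is non-trivial, and it is trivial on the inertia group of $C$. By transitivity, no coordinate of $v$ vanishes, so $\theta$ is trivial on the stabilizer of each $\sigma\in\Omega$. Therefore $T/\ker\theta$ is a double plane as in ii), a contradiction.

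It follows that all eigenvalues of $M$ are at most $a/2$. The average of $\|w_C-M\|^2$ is therefore
\begin{equation}\label{variance}
a^2-\tr(M^2)\geq\tfrac12a^2.
\end{equation}

\medskip

Let $z_C$ be real numbers with sum zero. The divisor $\sum z_C[C]$ is orthogonal to the ample divisor $\psi^*\De=\sum[C]$. By the Hodge index theorem,
\[
0\geq\Big(\sum z_C[C]\Big)^2=\sum_Cz_C^2\,[C]\cdot\psi^*\De-\sum_{\{C,C'\}}(z_C-z_{C'})^2[C]\cdot[C'].
\]
The numbers $[C]\cdot\psi^*\De$ are all equal, and their sum is $d^2|G|$. Apply the inequality to each entry of $w_C-M$ and add the results. By \eqref{variance},
\begin{equation}\label{energy}
\sum_{\{C,C'\}}\|w_C-w_{C'}\|^2\,[C]\cdot[C']\geq\tfrac12a^2d^2|G|.
\end{equation}

We now bound the left side locally. Let $q\in\psi^{-1}(\De)$, and label the sheets of $\De_\eta$ near $\psi(q)$. For a branch $\gamma$ of $C$ at $q$, let $\eps_\gamma=\pm\eps_C$, where the sign is that of the sheet containing $\lambda_C(\gamma)$. Then $\eps_\gamma(\sigma)$ is $1$, $-1$ or $0$, according as $\sigma(\gamma)$ lies in $A_+$, $A_-$ or $N$. For branches $\gamma$ of $C$ and $\gamma'$ of $C'$, we have
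\[
\|w_C-w_{C'}\|^2=2\big(a^2-\langle\eps_\gamma,\eps_{\gamma'}\rangle^2\big)\leq2a\,\|\eps_\gamma-\eps_{\gamma'}\|^2.
\]
Moreover, for each $\sigma\in\Omega$,
\begin{align*}
\sum_{\{\gamma,\gamma'\}}\big(\eps_\gamma(\sigma)-\eps_{\gamma'}(\sigma)\big)^2([\gamma]\cdot[\gamma'])_q
&=4(\sigma^*A_+\cdot\sigma^*A_-)_q+(\sigma^*A\cdot\sigma^*N)_q\\
&=\deg_q(\sigma)\,\tau_{\sigma(q)}.
\end{align*}
Each $\sigma$ has degree $|G|/n$. Summing over $q$ and $\sigma$, we find that the left side of \eqref{energy} is at most $2a|G|\tau$. This proves \eqref{goal}.
\end{proof}

\section{The upper bound for the defect}\label{upper}

In the next theorem, $S$ need not be a multisection.

\begin{thm}\label{upperbound}
Let $\De$ be very general, and let $\phi:S\to\PP^2$ be a finite morphism from a normal irreducible surface with $p_g(\tS)=0$. Then $\df(\phi)\leq30b$.
\end{thm}

Let $\tR\sim K_{\tS}+3H$ be the ramification divisor of $\tS\to\PP^2$. It is effective. It is also nef: a curve $E$ with $\tR\cdot E<0$ would have $E^2<0$ and $K_{\tS}\cdot E<-3H\cdot E$, so it would be a $(-1)$-curve contracted by $h$. Write
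\[
\tR=\tR_0+\sum_jc_j\tR_j,
\]
where $\tR_0$ is exceptional and the $\tR_j$, for $j\geq1$, are the strict transforms of the components $R_j$ of $R$. Every exceptional curve of $h$ appears in $\tR_0$.

\subsection{Tangencies of the ramification divisor}

For $p\in\phi^{-1}(\De)$, let $t_p$ be the sum, over the branches $\gamma$ of $R'$ at $p$ counted with their multiplicities in $R'$, of the numbers $(\gamma\cdot\phi^*\De)_p-1$. Let $t=\sum t_p$.

\begin{lemma}\label{tangency}
We have $t+d(b-b')+\ram(N)\leq2\tR\cdot(\tR-\tR_0)+b$.
\end{lemma}

\begin{proof}
Let $g_j$ be the geometric genus of $R_j$, and put $s_j=2g_j-2+3H\cdot R_j$. By adjunction, $s_j\leq\tR\cdot\tR_j+\tR_j^2$. Since $\tR$ is effective and nef,
\[
c_j\tR_j^2\leq\tR\cdot\tR_j\leq c_j\tR\cdot\tR_j.
\]
Hence $\sum c_js_j\leq2\tR\cdot(\tR-\tR_0)$.

If $R_j$ does not lie over $\De$, its contribution to $t$ is $c_j$ times the difference between $dH\cdot R_j$ and the number of points of $R_j^\nu$ over $\De$. By \eqref{chen}, this is at most $c_j(s_j+H\cdot R_j)$.

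If $R_j$ lies over $\De$, Riemann--Hurwitz shows that $s_j$ is the sum of $dH\cdot R_j$ and the total ramification of $R_j^\nu\to\De$. The sum of $c_js_j$ over these components is therefore at least $d(b-b')+\ram(N)$. Adding the two estimates gives the lemma.
\end{proof}

\subsection{A general pencil of lines}

Fix a point $o\in\PP^2$ that lies neither on $\De$ nor on the branch curve. For $p\in S$ not over $o$, let $\ell$ be the line through $o$ and $\phi(p)$, and put
\[
\mu_p=(R\cdot\phi^*\ell)_p-n_p+1.
\]
The divisor $\phi^*\ell$ is reduced, so Lemma~\ref{local} ii) gives $\mu_p\geq0$.

\begin{lemma}\label{milnor}
The sum $\mu=\sum\mu_p$ is finite, and
\[
\mu\leq\chi(\tS)+\tR\cdot\tR_0+2b-3n.
\]
\end{lemma}

\begin{proof}
For each line $\ell$ through $o$, we have
\[
\chi(\phi^{-1}(\ell))=2n-\sum(n_p-1)=2n-b+\sum\mu_p,
\]
where the sums run over the points above $\ell\setminus\{o\}$. For general $\ell$, the curve $\phi^{-1}(\ell)$ is smooth and the last sum vanishes. Blowing up the $n$ points over $o$ gives a fibration over $\PP^1$. Therefore
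\[
\chi(S)+n=2(2n-b)+\mu.
\]
For a singular point $p\in S$, let $E_p\subset\tS$ be the reduced exceptional curve over it. Then $\chi(E_p)\geq-(K_{\tS}+E_p)\cdot E_p$ and $E_p^2\leq-1$. Hence
\[
\chi(S)-\chi(\tS)=\sum(1-\chi(E_p))\leq\sum K_{\tS}\cdot E_p=\sum\tR\cdot E_p\leq\tR\cdot\tR_0.\qedhere
\]
\end{proof}

\subsection{The defect and the branch degree}

\begin{proof}[Proof of Theorem~\ref{upperbound}]
Let $p\in\phi^{-1}(\De)$, and use the notation of Lemma~\ref{local}, with $\De=\{y=0\}$. Every branch of $R'$ at $p$ meets $\phi^*\ell$, and $(C_i\cdot\phi^*\ell)_p\geq f_i$. Hence
\begin{align*}
\rho_p\leq t_p+(R'\cdot\phi^*\ell)_p&\leq t_p+(R\cdot\phi^*\ell)_p-\sum(\nu_i-1)f_i\\
&=t_p+\mu_p-1+\sum f_i.
\end{align*}
Together with Lemma~\ref{local} ii), this gives
\[
r-1\leq\rho_p-\sum f_i+1\leq t_p+\mu_p.
\]
It follows that $\rho_p-\sum(f_i-1)\leq2(t_p+\mu_p)$. Summing over $p$, we obtain
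\[
db'-\ram(A)-\ram(N)\leq2(t+\mu).
\]
By Lemmas~\ref{tangency} and~\ref{milnor},
\[
\df(\phi)\leq2\big(2\tR^2+\chi(\tS)+3b-3n\big).
\]
Now $\tR^2=K_{\tS}^2+6b-9n$. Since $p_g=0$, Noether's formula gives $K_{\tS}^2+\chi(\tS)\leq12$ and $K_{\tS}^2=10-8q(\tS)-b_2(\tS)\leq9$. Therefore
\[
\df(\phi)\leq2(21+15b-21n)\leq30b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramification}]
Suppose that $S$ dominates a double plane as in Theorem~\ref{lowerbound} ii), with branch degree $b_0>0$. Its resolution has $p_g=0$. Its defect is $db_0$, because $\De_\eta\to\De$ is \'etale. As $d\geq31$, this contradicts Theorem~\ref{upperbound}. Hence
\[
d^2n/8\leq\df(\phi)\leq30b.
\]
The ruled multisection in the statement is constructed in Section~\ref{example}.
\end{proof}

\section{Pencils on the double covers of the discriminant}\label{pencils}

In this section $\De$ is very general, and $\eta\in\Pic(\De)$ is any line bundle of order two. The first lemma is a form of Koll\'ar's bound \cite[Lemma~19]{Ko}.

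\begin{lemma}\label{contact}
If $H^0(\De,\eta(i))\neq0$, then $i\geq(d-2)/4$.
\end{lemma}

\begin{proof}
Take $i$ minimal; then $i>0$. The square of a non-zero section of $\eta(i)$ is the restriction of a form of degree $2i$. By minimality, this form has no square factor. It defines a reduced curve $B$ that meets $\De$ in at most $id$ points, so $B^\nu$ has at most $id+\delta(B)$ points over $\De$. Summing \eqref{chen} over the components of $B$ gives
\[
2i(2i-3)-2\delta(B)+id+\delta(B)\geq2i(d-4).
\]
The lemma follows.
\end{proof}

\begin{lemma}\label{gonality}
Every morphism $\De_\eta\to\PP^1$ of degree $l<d(d-2)/8$ factors through $\De$.
\end{lemma}

\begin{proof}
Let the morphism be given by sections $s_1,s_2$ of a line bundle. The norm $\Lb$ of this bundle is a globally generated line bundle of degree $l$ on $\De$. Let $\iota$ be the involution of $\De_\eta$. If the morphism does not factor, then $s_1\iota^*s_2-s_2\iota^*s_1$ is a non-zero section of $\Lb\otimes\eta$.

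We now follow Lazarsfeld \cite{La}. The kernel of a surjection $O_{\PP^2}^{2}\to\Lb$ is a rank two bundle with $c_1=-d$ and $c_2=l$. Since $d^2>4l$, it is not semistable. It therefore contains a saturated subsheaf $O(-i)$ with $0\leq i<d/2$, and computing $c_2$ gives $l\geq i(d-i)$. Thus $i\leq2l/d<(d-2)/4$.

As $i<d$, the map $O(-i)\to O^2$ is non-zero on $\De$. There it factors through the kernel $\Lb^{-1}$ of $O_\De^2\to\Lb$. Hence $\Lb^{-1}(i)$ has a non-zero section, and so does $\eta(i)$. This contradicts Lemma~\ref{contact}.
\end{proof}

\section{The nets that define rational multisections}\label{nets}

We keep the hypotheses of Theorem~\ref{main}. Let $\hat S\to\PP^2$ be the sequence of blow-ups that resolves the base points of $\Phi$. Let $m_i\leq m$ be their multiplicities, including the infinitely near points. Let $L$ and $H$ be the pull-backs to $\hat S$ of a line in the source and in the target. The Stein factorization of the resolved map is a multisection $\phi:S\to\PP^2$ of every $X_i$, and $\hat S$ dominates $\tS$. We have
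\begin{equation}\label{numbers}
n=e^2-\sum m_i^2,\qquad b=\sum m_i-3e+3n,\qquad2g-2=b-2n.
\end{equation}
In particular, $b\leq3e^2$. By Theorems~\ref{ramification} and~\ref{upperbound},
\begin{equation}\label{small}
n\leq720\,e^2/d^2,\qquad\df(\phi)\leq90\,e^2.
\end{equation}

Let $C$ be a component of $A$, and let $n_C$ be its degree over $\De$. It is not rational, so it is birational to a curve in the source plane, of some degree $e_C$. These plane curves are distinct, and they all lie on the pull-back of $\De$. Hence
\begin{equation}\label{degrees}
\sum e_C\leq de,\qquad\sum n_C=a\leq n.
\end{equation}
Let $\bar C\subset\PP^2\times\De$ be the closure of the graph of $\Phi$ over this plane curve.

\subsection{The auxiliary surfaces}

Put $j=\lfloor d/10\rfloor$ and $u=\lceil88e/d\rceil$. Since $d\geq100$, we have $j\geq d/11$. Together with \eqref{small}, this gives
\begin{equation}\label{uj}
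uj\geq8e,\qquad u^2\geq4n.
\end{equation}

\begin{lemma}\label{auxiliary}
Each curve $\bar C$ lies on an integral surface $\Si\subset\PP^2\times\De$ that is smooth at the general point of $\bar C$, and whose class is $O(u')\boxtimes\Lb$ with $u'\leq u$ and $0\leq\deg\Lb\leq jd$.
\end{lemma}

\begin{proof}
Let $J=\binom{j+2}2$ and $U=\binom{u+2}2$. Restricting repeatedly to general members of $|L|$ and of $|H|$, which are smooth and irreducible, we find
\begin{align*}
h^0(\hat S,uL+jH)&\leq1+\sum_{i=1}^j(in+1)+\sum_{i=1}^u(i+je+1)\\
&\leq n(J-1)+U+uje.
\end{align*}
By \eqref{uj}, we have $(J-1)(U-n)>j^2u^2/8\geq uje$. Hence $h^0(\hat S,uL+jH)<JU$. It follows that a non-zero form $F(s,y)$ of bidegree $(u,j)$ vanishes on the graph of $\Phi$. In particular, it vanishes on $\bar C$.

Some derivative of $F$ of order $u$ in the variables $s$ is a non-zero form of degree $j<d$ in $y$. This form does not vanish on $\bar C$. Therefore some derivative $F'$ of $F$ in the variables $s$, possibly $F$ itself, vanishes on $\bar C$ while one of the $\partial F'/\partial s_i$ does not. The divisor of $F'$ on $\PP^2\times\De$ is smooth at the general point of $\bar C$. Let $\Si$ be its component that contains $\bar C$.
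\end{proof}

If $\deg\Lb=0$, then $\Si$ is the product of a plane curve with $\De$. If $\deg\Lb>0$, the general fibers of $\Si\to\PP^2$ are divisors in $|\Lb|$ with no common point, since $\Si$ is integral and dominates $\De$. In that case $\deg\Lb\geq d-1$, because $\De$ has gonality $d-1$.

Let $\Si_0$ be the minimal resolution of the normalization of $\Si$. Let $\De'\to\De$ be the fiber product of the covers $\De_{\eta_1},\dots,\De_{\eta_k}$. Then $\Si'=\Si_0\times_\De\De'$ is an \'etale cover of $\Si_0$ of degree $2^k$.

\begin{lemma}\label{connected}
The surface $\Si'$ is connected.
\end{lemma}

\begin{proof}
This is clear if $\deg\Lb=0$, so assume $\deg\Lb>0$. If $\Si'$ is disconnected, then some non-trivial product $\eta$ of the $\eta_i$ is trivial on $\Si_0$. The preimage of $\Si$ in $\PP^2\times\De_\eta$ then has two components, which are exchanged by the involution.

Consider the general fibers of one component over $\PP^2$. They are linearly equivalent divisors of degree $\deg\Lb$ on $\De_\eta$. They have no common point, and they are not invariant under the involution. Two of them define a morphism $\De_\eta\to\PP^1$ that does not factor through $\De$. Its degree is at most $jd<d(d-2)/8$, contrary to Lemma~\ref{gonality}.
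\end{proof}

\subsection{The self-intersection of the lifted curves}

Let $C_0\subset\Si_0$ be the strict transform of $\bar C$. By Lemma~\ref{lift}, its preimage in $\Si'$ has a component $C'$ that is birational to $C$.

\begin{lemma}\label{selfint}
We have $db\leq\sum_C(C')^2+250\,e^2$.
\end{lemma}

\begin{proof}
The canonical class of $\Si_0$ is the pull-back of
\[
\omega_\Si=\big(O(u'-3)\boxtimes(\Lb\otimes K_\De)\big)|_\Si,
\]
minus an effective $\QQ$-divisor that lies over the singular locus of $\Si$. This divisor does not contain $C_0$. Since $\Si'\to\Si_0$ is \'etale, adjunction on $\Si'$ gives
\[
2g(C^\nu)-2\leq(C')^2+(u-3)e_C+jdn_C+d(d-3)n_C.
\]
Sum over $C$, and apply Riemann--Hurwitz to $A^\nu\to\De$. By \eqref{degrees} and \eqref{small},
\[
\ram(A)\leq\sum(C')^2+88\,e^2+\tfrac1{10}d^2n\leq\sum(C')^2+160\,e^2.
\]
Finally, $db=\ram(A)+\df(\phi)$ and $\df(\phi)\leq90\,e^2$.
\end{proof}

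\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{numbers}, we have $2g-2\leq b$ and
\[
e^2\leq m\Big(n+\sum m_i\Big)\leq m(b+3e).
\]
By \eqref{small}, we have $e>d/27$. Hence $1/m\leq b/e^2+81/d$. It is therefore enough to show that $b\leq(2^{-k}+251/d)e^2$ in case i), and that $b\leq341e^2/d$ in case ii).

\medskip

We prove i). If $\deg\Lb>0$, the pull-back to $\Si'$ of a line in the source has square $2^k\deg\Lb\geq2^k(d-1)$, and it has degree $e_C$ on $C'$. By Lemma~\ref{connected}, the Hodge index theorem applies and gives
\[
(C')^2\leq\frac{e_C^2}{2^k(d-1)}.
\]
If $\deg\Lb=0$, then $\Si'=C^\nu\times\De'$ and $C'$ is the graph of a non-constant morphism $C^\nu\to\De'$. So $(C')^2<0$, and the same inequality holds. By \eqref{degrees},
\[
\sum(C')^2\leq\frac{d^2e^2}{2^k(d-1)}\leq\Big(\frac d{2^k}+1\Big)e^2.
\]
Part i) now follows from Lemma~\ref{selfint}.

\medskip

For ii), we may assume $k=1$. Let $C''$ be the image of $C'$ under the involution of $\Si'$. The divisor $C'-C''$ is orthogonal to the pull-back of an ample divisor on $\Si_0$. By Lemma~\ref{connected} and the Hodge index theorem, its square is at most zero. Hence
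\begin{equation}\label{nori}
(C')^2\leq C'\cdot C''\leq\delta(C'\cup C'')=2\delta(C_0)\leq2\delta(\bar C).
\end{equation}

Since the base points are nodal, $\hat S\to\PP^2\times\PP^2$ is an immersion. Its only self-intersections come from the $\binom{m_i-1}2$ nodes of the images of the exceptional curves. At such a point the two sheets are transverse: their tangent planes project to distinct directions in the source, and they meet the tangent plane of the target in distinct directions. If $\bar S$ denotes the image, it follows that $O_{\hat S}/O_{\bar S}$ has length $\sum\binom{m_i-1}2\leq e^2/2$.

Let $\hat A\subset\hat S$ be the strict transform of $A$, and let $\bar A=\bigcup\bar C$ be its image. The sheaf $O_{\hat A}/O_{\bar A}$ is a quotient of $O_{\hat S}/O_{\bar S}$, and $\delta(\hat A)\leq\delta(\tilde A)$. By \eqref{nori}, Lemma~\ref{delta} and \eqref{small},
\[
\sum(C')^2\leq2\delta(\bar A)\leq2\delta(\tilde A)+e^2\leq91\,e^2.
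\]
Lemma~\ref{selfint} gives $db\leq341\,e^2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{param}]
The restriction of $\Psi$ to a general plane gives a map $\Phi$ as in Theorem~\ref{main}. The general member of its net is a general plane section of $Y$. If $k=1$ and $d\geq665$, part i) gives $1/m<1$. If $d\geq332\cdot4^k$, it gives $1/m\leq2^{-k}+4^{-k}<1/(2^k-1)$.
\end{proof}

\section{Families of rational curves}\label{families}

Theorem~\ref{ramification} applies to every curve in the space of rational curves on $X$ whose members sweep out a surface dominating $\PP^2$. If this curve is rational, the family has to break many times.

Let $\mathcal C\to B$ be a fibration of a smooth projective surface over a curve of genus $q$, whose fibers are reduced trees of smooth rational curves. Let $\mathcal C\to X$ be a morphism such that $\mathcal C\to\PP^2$ is surjective of degree $n$. Let $e$ be the degree of $H$ on a fiber. A node $z$ of a fiber divides it into two parts, of degrees $j_z$ and $e-j_z$.

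\begin{cor}
If $\De$ is very general of degree $d\geq31$, then
\[
(2q-2)e+\sum_z\frac{j_z(e-j_z)}e>\Big(\frac{d^2}{240}-3\Big)n.
\]
\end{cor}

\begin{proof}
Let $\omega$ be the relative canonical class. Then $-\omega^2$ is the number of nodes. The class $H+\frac e2\omega$ has degree zero on the fibers, so it is numerically a combination of their components. Its degrees on the two sides of $z$ are $\pm(j_z-e/2)$, so its square is $-\sum(j_z-e/2)^2$. Expanding the square gives
\[
e\,(\omega\cdot H)=\sum j_z(e-j_z)-n.
\]
Now use $b-3n=K_{\mathcal C}\cdot H=(2q-2)e+\omega\cdot H$ and Theorem~\ref{ramification}.
\end{proof}

\section{Examples -- families of lines}\label{example}

We first construct the ruled multisection of Theorem~\ref{ramification}. Fix a general point $o\in\PP^2$. Consider the pairs consisting of a general line $\ell$ through $o$ and a lift to $\De_\eta$ of each of the $d$ points of $\ell\cap\De$. They form a cover of the pencil of lines through $o$, which appears among Beauville's special subvarieties of Prym varieties \cite{Be}. Let $B$ be the smooth projective model of one component, and let $n$ be its degree over the pencil. The cover is branched only at the $d(d-1)$ tangent lines to $\De$ through $o$, with ramification indices at most two.

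Let $S'\to B$ be the corresponding family of lines. Over its generic fiber $\PP^1_{\CC(B)}$, all degenerate fibers of the conic bundle are split. The Brauer class of the conic bundle is therefore unramified on $\PP^1_{\CC(B)}$, and it vanishes by Tsen's theorem. Thus the Stein factorization of $S'\to\PP^2$ is a ruled multisection of degree $n$, with $b\leq d(d-1)n/2$.

\medskip

Finally, Theorem~\ref{main} cannot follow from a bound on ramification alone. Let $P(s)$ be a general triple of forms of degree $e-1\geq2$, and let $\Phi(s)=s\times P(s)$ be the vector product. This map chooses a point on each line of the plane. It has $e^2-e+1$ simple base points, so \eqref{numbers} gives
\[
n=e-1,\qquad b=(e+1)(e-2).
\]
For $e$ large these maps satisfy the inequality of Theorem~\ref{ramification}, and the ratio $K\cdot H/H^2=b/n-3$ tends to infinity. By Theorem~\ref{main}, if $\De$ is very general and $d\geq665$, no map of this form with simple base points lifts to $X$.

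\begin{thebibliography}{DJR}

\bibitem[AM]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[Be]{Be} A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. \textbf{45} (1982), 357--383.

\bibitem[BR]{BR} R. Beheshti and E. Riedl, \emph{Restrictions on rational surfaces lying in very general hypersurfaces}, arXiv:2107.13584.

\bibitem[BS]{BS} R. Beheshti and J. Starr, \emph{Rational surfaces in index-one Fano hypersurfaces}, J. Algebraic Geom. \textbf{17} (2008), 255--274.

\bibitem[Ca]{Ca} A.-M. Castravet, \emph{Rational families of vector bundles on curves, I}, arXiv preprint, 2003.

\bibitem[Ch]{Ch} X. Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem[DJR]{DJR} J. Diller, L. Ji and E. Riedl, \emph{Nonexistence of degree two rational multisections of conic bundles over the plane}, arXiv:2609.00185.

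\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[KM]{KM} J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem[Ku]{Ku} Vik. S. Kulikov, \emph{On Chisini's conjecture}, Izv. Math. \textbf{63} (1999), 1139--1170.

\bibitem[La]{La} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex algebraic geometry (Park City, 1993), Amer. Math. Soc., 1997, 161--219.

\bibitem[Ma]{Ma} S. Maguire, \emph{Unirationality is the same thing as rational connectedness in characteristic zero}, arXiv:2608.03255.

\bibitem[Mu]{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

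\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Pr]{Pr} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys \textbf{73} (2018), 375--456.

\bibitem[Pu]{Pu} A. Pukhlikov, \emph{Rationally connected rational double covers of primitive Fano varieties}, arXiv:1910.08975.

\bibitem[Sa]{Sa} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\end{thebibliography}

\end{document}
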